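\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Weil's classes are not nested]
{Weil's Classes of Convex Bodies and the Lower Dimensional Shephard Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An origin-symmetric convex body in $\R^n$ belongs to Weil's class $\K_j$ if its $j$-th projection function is the cosine transform of a non-negative measure on the Grassmannian. The first class consists of zonoids, and the last one contains all symmetric bodies. We show that the intermediate classes do not form a chain. For $n\ge 40j$, the inclusion $\K_i\subset\K_j$ holds if and only if $i$ divides $j$. Moreover, $\K_i\not\subset\K_{i+1}$ for all but $O(\log n)$ values of $i$. The counterexamples are smooth bodies for which Shephard's problem has an affirmative answer in codimension $i$ and a negative one in codimension $j$. The proof uses canonical angles, Abel type representations of the cosine transform, and powers of multiply monotone functions.
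\end{abstract}

\maketitle

\section{Introduction}

For subspaces $\xi,\eta$ in the Grassmannian $G_{n,j}$, let $[\xi,\eta]$ be the product of the cosines of their canonical angles. An origin-symmetric (o.s.) convex body $K\subset\R^n$ belongs to the class $\K_j$, $1\le j\le n-1$, if
\begin{equation}\label{def}
\vol_j(K|\xi)=\int_{G_{n,j}}[\xi,\eta]\,d\mu(\eta)\qquad\forall\xi\in G_{n,j}
\end{equation}
for some finite measure $\mu\ge0$. Here $K|\xi$ is the orthogonal projection.

\medskip
\noindent{\bf Question:} Let $i<j$. Is $\K_i$ contained in $\K_j$?
\medskip

The classes $\K_j$ and the problem of their mutual position go back to Weil \cite{W}; see also \cite{GW}, \cite{PW}. The class $\K_1$ consists of zonoids, $\K_{n-1}$ consists of all o.s. convex bodies, and $\K_1\subset\K_j\subset\K_{n-1}$. For polytopes the answer is affirmative. Indeed, a polytope lies in $\K_j$ exactly when its $(j+1)$-faces are centrally symmetric, and this property passes to faces of higher dimension; see \cite{W}, \cite{Mc}. We know of no earlier result for general bodies that gives a negative answer for any pair $i<j$.

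These classes govern two other problems. The first is the lower dimensional Shephard problem, studied by Goodey and Zhang \cite{GZ}. We say that $L$ has {\it property $S_j$} if, for every convex body $K$,
\begin{equation}\label{shep}
\vol_{n-j}(K|\zeta)\le\vol_{n-j}(L|\zeta)\ \ \forall\zeta\in G_{n,n-j}
\ \Longrightarrow\ \vol_n(K)\le\vol_n(L).
\end{equation}
All bodies in $\K_j$ have this property. The second concerns the normed space whose unit ball is the polar of $L$. Its Holmes--Thompson $j$-volume has a Crofton formula with a non-negative translation invariant measure if and only if $L\in\K_j$; see \cite{SW}.

\medskip
\noindent{\bf Main results.} Our starting point is Rubin's treatment \cite{R} of the lower dimensional Busemann--Petty problem for axially symmetric bodies. He averages over the symmetry group, expresses the Radon transform through canonical angles, and arrives at an Abel integral, whose dual decides the comparison of volumes. We carry this scheme over to the cosine transform on $G_{n,j}$. For a body of revolution, let $R(s)$ be the radius of the parallel at which the meridian has slope $\sqrt s$. It turns out that the body lies in $\K_j$ if and only if
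\[
R^j(s)=\int_{[0,\infty)}(1-ts)_+^{(n-j-1)/2}\,d\nu(t),\qquad\nu\ge0.
\]
The function $R$ does not depend on $j$ or $n$. The Question thus becomes one about the power $j/i$ of a multiply monotone function.

\begin{theorem}\label{pos}
Let $1\le i<j\le n-1$.

{\rm(a)} If $i$ divides $j$, then $\K_i\subset\K_j$.

{\rm(b)} If $\lfloor (n-j)/2\rfloor\le j/i$, then every o.s. body of revolution in $\K_i$ belongs to $\K_j$.
\end{theorem}

\begin{theorem}\label{neg}
Suppose that $2\le i<j$, that $i$ does not divide $j$, and that
\begin{equation}\label{range}
n\ge j+75\,j/i+4\log_2 i .
\end{equation}
Then there is an infinitely smooth o.s. body of revolution $L\subset\R^n$ with positive curvature such that $L\in\K_i$ and $L\notin\K_j$. This body has property $S_i$, but not property $S_j$.
\end{theorem}

\begin{corollary}\label{cor}
If $n\ge40j$ and $1\le i\le n-1$, then $\K_i\subset\K_j$ if and only if $i$ divides $j$. Furthermore, $\K_i\not\subset\K_{i+1}$ whenever $2\le i\le n-114-4\log_2n$.
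\end{corollary}

We add three comments.

$1^0$. Theorem \ref{neg} answers the Question in the negative. Together with Theorem \ref{pos}(a), it identifies all inclusions that hold independently of the dimension. It also gives a normed space with a non-negative Crofton formula for the Holmes--Thompson $2$-volume but none for the $3$-volume.

$2^0$. We do not decide the Question for every triple $(i,j,n)$. The first example supplied by \eqref{range} is in $\R^{120}$, and the constants are not optimized. By Theorem \ref{pos}(b), the order $j/i$ of the codimension in \eqref{range} is the correct one for bodies of revolution. Any counterexample of smaller order of codimension must have a different shape.

$3^0$. Theorem \ref{pos}(a) is a routine consequence of Klain's theorem, in the spirit of the convolution of valuations \cite{BF}, and we claim no novelty for it. Bodies of revolution were used in this context in \cite{GZ}. It is classical that a non-integer power of a completely monotone function need not be completely monotone; cf. \cite{LN}. We need a quantitative form of this fact. The parallel question for $k$-intersection bodies is stated in \cite{Y} and is not treated here.

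Section 2 computes the cosine transform of axially symmetric measures. Section 3 contains the criterion for bodies of revolution and the proof of Theorem \ref{pos}. Theorem \ref{neg} and Corollary \ref{cor} are proved in Section 4.

\medskip
\noindent{\bf Notation:} Convex bodies have non-empty interior, and measures are non-negative. We write $\kappa_d$ for the volume of the unit ball in $\R^d$ and $V(\cdot,\dots,\cdot)$ for the mixed volume; see \cite{S}. The group $O(n-1)$ fixes $e_n$. We put $u_+^a=u^a$ for $u>0$ and $u_+^a=0$ for $u\le 0$, including the case $a=0$. By $X_d$ we denote the first coordinate of a uniformly distributed point of $S^{d-1}$, so that $X_1=\pm1$, and we set $b_d=\E|X_d|$. Two such variables in one formula are independent. For $x\ge0$,
\begin{equation}\label{elem}
\E|X_d+x|=\E\max(|X_d|,x),\qquad
\E\big[\,|X_d|\,;\,|X_d|>x\big]=b_d(1-x^2)_+^{(d-1)/2}.
\end{equation}

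\section{The Cosine Transform of Axially Symmetric Measures}

The $O(n-1)$-orbit of $\xi\in G_{n,j}$ is determined by the canonical angle $\alpha\in[0,\pi/2]$ between $\xi$ and the axis $\R e_n$. Each orbit contains the subspace
\begin{equation}\label{xi}
\xi=\operatorname{span}(e_1,\dots,e_{j-1},\ e_n\cos\alpha+e_j\sin\alpha).
\end{equation}

\begin{theorem}\label{kernel}
Let $1\le j\le n-1$, and let $\xi,\eta\in G_{n,j}$ make angles $\alpha,\beta$ with the axis. Then, with a constant $c=c(n,j)>0$,
\[
\int_{O(n-1)}[\xi,\gamma\eta]\,d\gamma
=c\,\E\big|X_j\cos\alpha\cos\beta+X_{n-j}\sin\alpha\sin\beta\big|.
\]
\end{theorem}

\begin{proof}
Take $\xi$ as in \eqref{xi}. The random subspace $\gamma\eta$ has the orthonormal basis $w_1,\dots,w_{j-1},\ e_n\cos\beta+v\sin\beta$, where $(w_1,\dots,w_{j-1},v)$ is a uniformly distributed orthonormal frame in $\R^{n-1}$. Let $P$ be the projection onto $\R^j=\operatorname{span}(e_1,\dots,e_j)$. Define $y\in\R^j$ by
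\[
y\cdot x=\det(Pw_1,\dots,Pw_{j-1},x),\qquad x\in\R^j.
\]
The number $[\xi,\gamma\eta]$ is the absolute value of the determinant of inner products of the two bases. Splitting its last column gives
\[
[\xi,\gamma\eta]=\big|(y\cdot e_j)\cos\alpha\cos\beta+(y\cdot v)\sin\alpha\sin\beta\big|.
\]

Fix $w_1,\dots,w_{j-1}$. Their orthogonal complement in $\R^{n-1}$ has dimension $n-j$ and contains $y$, and $v$ is uniform on its unit sphere. Hence $y\cdot v=|y|X_{n-j}$, with $X_{n-j}$ independent of $y$. If $j\ge2$, the law of $y$ is $SO(j)$-invariant, so $y\cdot e_j=|y|X_j$ with $X_j$ independent of $|y|$. If $j=1$, then $y=e_1$, and we may insert the sign $X_1$ because $X_{n-1}$ is symmetric. The formula follows with $c=\E|y|$.
\end{proof}

For a measure $m$ on $[0,\infty)$ with $\int(1+p)\,dm<\infty$ and a number $a\ge0$, set
\begin{equation}\label{A}
A_j(m,a)(\alpha)=\int\E|X_j\cos\alpha+p\sin\alpha|\,dm(p)+a\sin\alpha .
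\end{equation}
If $\lambda$ is another measure of this kind, let $T_d\lambda$ be the image of $\lambda\otimes\operatorname{law}(X_d)$ under the map $(\tau,x)\mapsto\tau|x|$.

\begin{corollary}\label{inv}
The cosine transforms of finite $O(n-1)$-invariant measures on $G_{n,j}$ are exactly the functions $A_j(T_{n-j}\lambda,a)$, where $a\ge0$ and $\int(1+\tau)\,d\lambda<\infty$.
\end{corollary}

\begin{proof}
An invariant measure is determined by the distribution of $\beta$, which can be any finite measure on $[0,\pi/2]$. For $\beta<\pi/2$, put $\tau=\tan\beta$ and absorb the factor $c\cos\beta$ into $\lambda$. The mass at $\beta=\pi/2$ produces the term $a\sin\alpha$.
\end{proof}

\begin{lemma}\label{inj}
The function $A_j(m,a)$ determines $m$ and $a$.
\end{lemma}

\begin{proof}
Put $t=\tan\alpha$ and divide \eqref{A} by $\cos\alpha$. By \eqref{elem}, we obtain
\[
\Psi(t)=\int\E\max(|X_j|,tp)\,dm(p)+at,\qquad t\ge0.
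\]
Its right derivative is
\[
\Psi'_+(t)=a+\int p\,\mathbb P(|X_j|\le tp)\,dm(p).
\]
Thus $a=\Psi_+'(0)$, and $\Psi'_+-a$ is the distribution function of $|X_j|/p$ under the finite measure $p\,dm\otimes\mathbb P$. For purely imaginary $z$, we therefore know the product of $\int p^{1-z}dm$ and
\[
\E|X_j|^z=\frac{\Gamma(j/2)\,\Gamma((1+z)/2)}{\sqrt\pi\,\Gamma((j+z)/2)}\ne0 .
\]
By uniqueness of the Fourier transform in the variable $\log p$, this determines $m$ on $(0,\infty)$. The mass at $0$ is found from $\Psi(0)=b_j\,m([0,\infty))$.
\end{proof}

\section{Bodies of Revolution and the Classes $\K_j$}

\subsection{Preliminaries}

For $a\ge0$, let $\M_a$ be the cone of functions
\begin{equation}\label{Ma}
F(s)=\int_{[0,\infty)}(1-ts)_+^a\,d\nu(t),\qquad s>0,
\end{equation}
with $\nu$ finite. These are the bounded $(a+1)$-times monotone functions of Williamson \cite{Wi}.

\begin{lemma}\label{mono}
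{\rm(a)} If $0\le b\le a$, then $\M_a\subset\M_b$. Laplace transforms of finite measures on $[0,\infty)$ belong to every $\M_a$.

{\rm(b)} A smooth $F\in\M_a$ satisfies $(-1)^lF^{(l)}\ge0$ for all integers $0\le l\le a+1$. If $a$ is an integer, then every bounded smooth function satisfying these inequalities lies in $\M_a$.

{\rm(c)} Let $a>0$. A bounded continuous function $F$ lies in $\M_a$ if and only if $\int\chi F\,ds\ge0$ for every $\chi\in C_c^\infty(0,\infty)$ such that
\begin{equation}\label{dual}
\int_0^\infty\chi(s)(1-ts)_+^a\,ds\ge0\qquad\forall t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Part (a) follows from the Beta and Gamma integrals
\[
(y-s)_+^a=c\int_0^y(w-s)_+^b(y-w)^{a-b-1}dw,\qquad
e^{-s}=c'\int_0^\infty(w-s)_+^ae^{-w}dw,
\]
where $b<a$ in the first one. The first half of (b) follows by differentiating \eqref{Ma} in the sense of distributions. The second half is Williamson's theorem \cite{Wi}.

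In (c), necessity is clear. Conversely, by the bipolar theorem, $F$ is a limit in distributions of a net of functions \eqref{Ma}. Testing against non-negative functions supported near $0$ shows that their measures are eventually bounded on each interval $[0,T]$. A subnet thus converges vaguely to a locally finite measure $\nu$. For every test function $\chi$, the integral in \eqref{dual} is continuous and compactly supported in $t$. Hence \eqref{Ma} holds for $F$. Letting $s\to0$, we see that $\nu$ is finite.
\end{proof}

An o.s. convex body of revolution has the form
\[
K=\{(x',z)\in\R^{n-1}\times\R:\ |z|\le h,\ |x'|\le\varrho(z)\},
\]
where $\varrho$ is even, concave and continuous. The slope $p(z)=-\varrho'_+(z)$ is non-negative and non-decreasing on $(0,h)$. For $s>0$, let $z_s$ be the length of $\{z\in(0,h):p(z)^2\le s\}$, and put
\[
R_K(s)=\varrho(z_s).
\]
This is the distance from the axis to the support set of $K$ with normal $e_1+\sqrt s\,e_n$. In particular, $R_{K+L}=R_K+R_L$.

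Let $m_j$ be the image of the measure $\varrho^{j-1}dz$ on $(0,h)$ under $z\mapsto p(z)$. Integrating $(\varrho^j)'$ over $(z_s,h)$, we get
\begin{equation}\label{Rm}
R_K^j(s)=\varrho(h)^j+j\int_{p>\sqrt s}p\,dm_j(p).
\end{equation}

\begin{lemma}\label{smooth}
Let $R\in C^\infty[0,\infty)$, $R>0$, $R'<0$. Suppose that the function $q\mapsto\operatorname{sgn}(q)R(q^{-2})$ extends smoothly to $q=0$, with positive derivative there. Then $R=R_K$ for an infinitely smooth o.s. body of revolution $K$ with positive curvature.
\end{lemma}

\begin{proof}
Take the meridian
\begin{equation}\label{mer}
x=R(p^2),\qquad z=-2\int_0^pR'(v^2)\,dv,\qquad p\in\R .
\end{equation}
Here $dz/dp>0$ and $dx/dz=-p$, so the curve is smooth and concave, with non-zero curvature. Near $p=+\infty$ use the parameter $q=1/p$. Then $x$ extends to a smooth odd function of $q$ with $x'(0)>0$, and $dz=-q\,dx$. Hence $z$ is a smooth even function of $x$ near $x=0$, with negative second derivative. The surface is therefore smooth and positively curved at the poles as well.
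\end{proof}

\subsection{The criterion}

\begin{theorem}\label{crit}
Let $1\le j\le n-1$. An o.s. convex body of revolution $K\subset\R^n$ belongs to $\K_j$ if and only if $R_K^j\in\M_{(n-j-1)/2}$.
\end{theorem}

\begin{proof}
The subspace \eqref{xi} is a hyperplane in $\Xi=\operatorname{span}(e_1,\dots,e_j,e_n)$, with unit normal $e_j\cos\alpha-e_n\sin\alpha$. The projection $K|\Xi$ is the body of revolution in $\Xi$ with the same profile $\varrho$. On its lateral surface, the unit normal times the area element is $\varrho^{j-1}(\theta,-\varrho')\,d\theta\,dz$, where $\theta\in S^{j-1}$. Each of its two flat ends has area $\kappa_j\varrho(h)^j$. Cauchy's projection formula in $\Xi$ gives
\begin{equation}\label{proj}
\vol_j(K|\xi)=j\kappa_j\,A_j\big(m_j,\varrho(h)^j/j\big)(\alpha).
\end{equation}

If \eqref{def} holds, it continues to hold after $\mu$ is averaged over $O(n-1)$. By Corollary \ref{inv} and Lemma \ref{inj}, $K\in\K_j$ if and only if
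\begin{equation}\label{mix}
m_j=T_d\lambda,\qquad d=n-j,
\end{equation}
for some $\lambda$ with $\int(1+\tau)\,d\lambda<\infty$.

For $m=T_d\lambda$, formula \eqref{elem} yields the Abel integral
\begin{equation}\label{abel}
\int_{p>\sqrt s}p\,dm(p)=b_d\int_{(0,\infty)}\big(1-s/\tau^2\big)_+^{(d-1)/2}\,\tau\,d\lambda(\tau).
\end{equation}
So \eqref{mix} and \eqref{Rm} imply \eqref{Ma} for $F=R_K^j$ and $a=(d-1)/2$. On $(0,\infty)$, the measure $\nu$ is the image of $jb_d\,\tau\,d\lambda$ under $t=\tau^{-2}$, and $\nu(\{0\})=\varrho(h)^j$.

Conversely, suppose that $R_K^j$ has a representation \eqref{Ma} with this $a$. Letting $s\to\infty$ gives $\nu(\{0\})=\varrho(h)^j$. Define $\lambda$ on $(0,\infty)$ from $\nu$ by the same rule. Then $\int\tau\,d\lambda<\infty$, and \eqref{Rm}, \eqref{abel} show that $m_j=T_d\lambda$ on $(0,\infty)$. Since $X_d\ne0$ almost surely, $\lambda$ has the finite mass $m_j((0,\infty))$. Setting $\lambda(\{0\})=m_j(\{0\})$, we obtain \eqref{mix}.
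\end{proof}

\subsection{The affirmative cases}

We use Klain's theorem \cite{Kl}: a continuous, even, translation invariant valuation that is homogeneous of degree $k$ and vanishes on all $k$-dimensional compact convex sets is zero. Let $Q_\eta$ denote a unit cube in the subspace $\eta$.

\begin{lemma}\label{klain}
Let $L\in\K_i$, with representing measure $\mu$. Then
\begin{equation}\label{mv}
V(L[i],C_1,\dots,C_{n-i})=\int_{G_{n,i}}V(Q_\eta[i],C_1,\dots,C_{n-i})\,d\mu(\eta)
\end{equation}
for all compact convex sets $C_1,\dots,C_{n-i}$. Moreover, $L$ has property $S_i$.
\end{lemma}

\begin{proof}
By polarization, we may assume that all $C_k$ equal $C$. Recall that $\binom ni V(Q_\eta[i],C[n-i])=\vol_{n-i}(C|\eta^\perp)$. Both sides of \eqref{mv} are continuous, even, translation invariant valuations in $C$, of degree $n-i$. If $C\subset\xi^\perp$ with $\xi\in G_{n,i}$, they are the two sides of \eqref{def} for $L$, multiplied by $\vol_{n-i}(C)/\binom ni$. Klain's theorem gives \eqref{mv}.

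If the $(n-i)$-dimensional projections of $K$ have volumes not exceeding those of $L$, then \eqref{mv} and the Aleksandrov--Fenchel inequality give
\[
\vol_n(L)\ge V(L[i],K[n-i])\ge\vol_n(L)^{i/n}\vol_n(K)^{(n-i)/n}.
\]
Hence $\vol_n(K)\le\vol_n(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
(a) It suffices to show that $\K_i\cap\K_k\subset\K_{i+k}$ when $i+k<n$. Let $L$ have representing measures $\mu$ and $\mu'$, and let $\xi\in G_{n,i+k}$. Apply \eqref{mv} twice to $V(L[i+k],Q_{\xi^\perp}[n-i-k])$. With a constant $c>0$, this gives
\[
\vol_{i+k}(L|\xi)=c\iint\vol_{i+k}(Q_\eta+Q_{\eta'})\,[\xi,\eta+\eta']\,d\mu(\eta)\,d\mu'(\eta'),
\]
where the integrand is zero if $\eta\cap\eta'\neq\{0\}$. This is a representation \eqref{def}.

(b) We may assume that $k=\lfloor(n-j)/2\rfloor\ge1$, since $\K_{n-1}$ contains all o.s. convex bodies. We have
\[
(n-j-1)/2\le k\le(n-i-1)/2.
\]
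If $K\in\K_i$, then $f=R_K^i\in\M_k$ by Theorem \ref{crit} and Lemma \ref{mono}(a). It is enough to prove that $f^\omega\in\M_k$, where $\omega=j/i\ge k$.

Suppose first that $f$ is smooth and positive. For $1\le l\le k+1$, Fa\`a di Bruno's formula writes $(-1)^l(f^\omega)^{(l)}$ as a sum, with positive coefficients, of terms
\[
\omega(\omega-1)\cdots(\omega-q+1)\,f^{\omega-q}\prod_{r=1}^q(-1)^{l_r}f^{(l_r)},
\qquad l_r\ge1,\quad l_1+\dots+l_q=l .
\]
All of them are non-negative, because $q-1\le k\le\omega$. So Lemma \ref{mono}(b) applies.

In general, replace $f$ by $\varepsilon+\int f(us)\phi_\varepsilon(u)\,du$, where $\phi_\varepsilon\ge0$ is a smooth approximate identity at $u=1$. These functions are smooth, positive and lie in $\M_k$. They converge to $f$ boundedly and pointwise, and Lemma \ref{mono}(c) allows us to pass to the limit.
\end{proof}

\section{The Negative Result}

We shall take $R_L^i$ close to $1+Me^{-s}$. A non-integer power of this function has branch points off the real axis. The next lemma bounds the order of the first derivative that they force to have the wrong sign.

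\begin{lemma}\label{power}
Let $\omega=j/i>1$ be a non-integer, and let $l\ge35\omega+2\log_2i$ be an even integer. Put $F(s)=(1+e^{-s})^\omega$. Then $(-1)^kF^{(k)}(s_0)<0$ for some $k\le l+1$ and some $s_0\in\R$.
\end{lemma}

\begin{proof}
Assume the contrary. We estimate the coefficient $c_l$ of $x^l$ in the Taylor series of $g(x)=\cos^\omega x$ in two ways.

Let $f_k=F^{(k)}(0)/k!$ and $T>0$. In Taylor's formula of order $l$ for $F(-T)$, all terms and the remainder are non-negative. Hence
\[
|f_k|\,T^k\le F(-T)\le2^\omega e^{\omega T},\qquad k\le l .
\]
Now $2^\omega\cosh^\omega(s/2)=e^{\omega s/2}F(s)$. Multiplying the two series on the right, we get $|c_l|\le(2/T)^le^{3\omega T/2}$. Choose $T=2l/(3\omega)$. Since $l\ge35\omega>4\pi e\,\omega$,
\begin{equation}\label{up}
(2\pi/3)^l\,|c_l|\le(2\pi e\,\omega/l)^l\le2^{-l}.
\end{equation}

On the other hand, $g$ extends to an even holomorphic function on the disc $|x|<4\pi/3$, slit along the real segments $\pi/2\le|x|<4\pi/3$. There $|g|\le\cosh^\omega(4\pi/3)\le33^\omega$. On the upper and lower edges of the right slit, $g$ has modulus $|\cos x|^\omega$ and arguments $-\pi\omega$ and $\pi\omega$, respectively. As $l$ is even, Cauchy's formula gives
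\[
c_l=-\frac{2\sin\pi\omega}{\pi}\int_{\pi/2}^{4\pi/3}\frac{|\cos x|^\omega}{x^{l+1}}\,dx+r,
\qquad|r|\le33^\omega(4\pi/3)^{-l}.
\]
The distance from $\omega$ to the integers is at least $1/i$, so $|\sin\pi\omega|\ge2/i$. Also, $|\cos x|\ge1/2$ on $[2\pi/3,4\pi/3]$. Therefore
\begin{equation}\label{low}
(2\pi/3)^l\,|c_l|\ge\frac{4(1-2^{-l})}{\pi\,i\,l\,2^{\omega}}-33^\omega2^{-l}
\ge\frac1{i\,l\,2^\omega}-33^\omega2^{-l}.
\end{equation}

From \eqref{up} and \eqref{low}, we obtain $2^l/l\le i\,2^\omega(33^\omega+1)\le i\,68^\omega$. But $2^l/l\ge2^{l/2}\ge i\,2^{17\omega}$, which is a contradiction.
\end{proof}

The next lemma is the counterpart, for projections, of the perturbation arguments used for sections in \cite{R}; cf. also \cite{GZ}.

\begin{lemma}\label{pert}
Let $L$ be a body as in Lemma \ref{smooth}, and let $j\le n-2$. If $L\notin\K_j$, then \eqref{shep} fails for some infinitely smooth o.s. body of revolution $K$ with positive curvature.
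\end{lemma}

\begin{proof}
Put $k=n-j$. By Theorem \ref{crit} and Lemma \ref{mono}(c), there is a function $\chi\in C_c^\infty(0,\infty)$ that satisfies \eqref{dual} with $a=(k-1)/2$ and has $\int\chi R_L^j\,ds<0$. For small $\varepsilon>0$, Lemma \ref{smooth} provides a body $K$ with
\[
R_K^k(s)=R_L^k(s)+\varepsilon s^{3/2}\chi(s).
\]

For both bodies we have $\varrho(h)=0$ and $dm_k=-k^{-1}s^{-1/2}\,d(R^k)$, where $s=p^2$. Let $\zeta\in G_{n,k}$ make an angle $\alpha<\pi/2$ with the axis, and put $t=\tan\alpha$. By \eqref{proj},
\[
\vol_k(K|\zeta)=-\kappa_k\cos\alpha\int_0^\infty(R_K^k)'(s)\,\E\max\big(|X_k|s^{-1/2},t\big)\,ds,
\]
and likewise for $L$. By \eqref{elem}, the $s$-derivative of the expectation is $-\frac12b_k\,s^{-3/2}(1-t^2s)_+^{(k-1)/2}$. Integration by parts gives
\[
\vol_k(K|\zeta)-\vol_k(L|\zeta)
=-\frac{\varepsilon\kappa_kb_k\cos\alpha}{2}\int_0^\infty\chi(s)(1-t^2s)_+^{(k-1)/2}ds\le0 .
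\]
The case $\alpha=\pi/2$ follows by continuity.

Next, $\vol_n(K)=-(2\kappa_{n-1}/n)\int_0^\infty(R_K^n)'s^{-1/2}ds$, and likewise for $L$. Hence
\begin{align*}
\vol_n(K)-\vol_n(L)&=-\frac{\kappa_{n-1}}n\int_0^\infty(R_K^n-R_L^n)\,s^{-3/2}ds\\
&=-\frac{\varepsilon\kappa_{n-1}}k\int_0^\infty\chi R_L^j\,ds+O(\varepsilon^2).
\end{align*}
This is positive for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Let $\omega=j/i$ and $a=(n-j-1)/2$. By \eqref{range}, $a\ge35\omega+2\log_2i+2$. So Lemma \ref{power} applies with some even $l\le a$. Let $k\le a+1$ and $s_0$ be as in that lemma, and put $M=e^{1-s_0}$. For $\delta>0$, set
\begin{equation}\label{ex}
R(s)=(1+\delta s)^{-1/2}\,(1+Me^{-s})^{1/i}.
\end{equation}
This function is positive, has negative derivative, and
\[
\operatorname{sgn}(q)R(q^{-2})=q\,(q^2+\delta)^{-1/2}\big(1+Me^{-1/q^2}\big)^{1/i}.
\]
By Lemma \ref{smooth}, $R=R_L$ for a smooth body $L$ with positive curvature.

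The function $R^i=(1+\delta s)^{-i/2}(1+Me^{-s})$ is a product of Laplace transforms of finite measures, and so is such a transform itself. By Lemma \ref{mono}(a) and Theorem \ref{crit}, $L\in\K_i$.

As $\delta\to0$, the number $(-1)^k(R^j)^{(k)}(1)$ tends to $(-1)^kF^{(k)}(s_0)<0$. For small $\delta$, Lemma \ref{mono}(b) shows that $R^j\notin\M_a$, that is, $L\notin\K_j$. The statements about $S_i$ and $S_j$ follow from Lemmas \ref{klain} and \ref{pert}.
\end{proof}

It remains to exclude inclusions in the opposite direction. Here no restriction on $n$ is needed. The double cone, which is the case $j=n-1$ of the body used below, appears already in \cite{GZ}.

\begin{proposition}\label{rev}
If $1\le i<j\le n-1$, then $\K_j\not\subset\K_i$. If $2\le j\le n-2$, then $\K_j$ is not closed under Minkowski addition.
\end{proposition}

\begin{proof}
Suppose that $F\in\M_a$ is constant on $[1,\infty)$. Then its measure $\nu$ vanishes on $(0,1)$, and therefore
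\begin{equation}\label{edge}
F(s)-F(1)\le C(1-s)^a,\qquad0<s<1 .
\end{equation}

Put $a_j=(n-j-1)/2$, and let $K$ be the body with $R_K^j=(1-s)_+^{a_j}$. For $a_j>0$, its meridian is \eqref{mer} with $|p|<1$. For $a_j=0$, it is the double cone $|x'|+|z|\le1$. By Theorem \ref{crit}, $K\in\K_j$. Since $ia_j/j<a_i$, the function $R_K^i$ violates \eqref{edge} with $a=a_i$. Hence $K\notin\K_i$.

The cylinder $Z$ with $R_Z\equiv1$ lies in $\K_j$. For $s<1$,
\[
R_{K+Z}^j(s)-1\ge j(1-s)^{a_j/j},
\]
while $R_{K+Z}=1$ on $[1,\infty)$. If $2\le j\le n-2$, this violates \eqref{edge} with $a=a_j$, so $K+Z\notin\K_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $n\ge40j$. If $i$ divides $j$, use Theorem \ref{pos}(a), the case $i=j$ being trivial. If $i>j$, use Proposition \ref{rev}. Otherwise $2\le i<j$. The right-hand side of \eqref{range} is then at most $38.5j+4\le40j$ for $i=2$, and at most $30j$ for $i\ge3$. So Theorem \ref{neg} applies.

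For $j=i+1$ and $i\ge2$, the right-hand side of \eqref{range} is less than $i+114+4\log_2n$. This proves the second statement.
\end{proof}

\begin{remark}
In high dimensions, the counterexamples can be taken arbitrarily close to the Euclidean ball. Replace \eqref{ex} by
\[
R(s)=(1+s)^{-1/2}\big(1+e^{-T(s+1/2)}\big)^{1/i}.
\]
As before, the corresponding body lies in $\K_i$ for every $n>i$. By \eqref{mer}, it tends to the unit ball as $T\to\infty$.

Fix $T$, and suppose that the body lies in $\K_j$ for arbitrarily large $n$. Then $R^j$ is completely monotone, and hence is a Laplace transform of a measure. It is real analytic on $(-1,\infty)$, and such a transform is singular at its abscissa of convergence \cite[Ch.~II, \S5]{Wd}. So $R^j$ is holomorphic in the half-plane $\operatorname{Re}s>-1$. If $i$ does not divide $j$, this is impossible, because $R^j$ has branch points on the line $\operatorname{Re}s=-1/2$.
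\end{remark}

\end{document}
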